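\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A constant-factor improvement for\\ poset Ramsey numbers of Boolean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q_n$ be the poset of all subsets of an $n$-element set, ordered by inclusion.
The poset Ramsey number $R(Q_m,Q_n)$ is the smallest $N$ such that, however the vertices of $Q_N$ are colored blue and red, there is a blue induced copy of $Q_m$ or a red induced copy of $Q_n$.
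For $n\ge m$ and $m\to\infty$, all previous upper bounds on this number are of the form $(1-o(1))mn$.

We lower the leading constant. We prove that $R(Q_m,Q_n)\le 0.825\,mn$ for all $n\ge m\ge 2^{25}$, and that $R(Q_m,Q_n)\le\big(\frac23+o(1)\big)mn$ if $m\to\infty$ and $m=o(n)$.
In the diagonal case, the upper bound $n^2-(1-o(1))n\log n$ of Axenovich and Winter is replaced by $0.82\,n^2$ for large $n$.
\end{abstract}

\section{Introduction}

For a finite set $Z$, the \textit{Boolean lattice} $\QQ(Z)$ is the family of all subsets of $Z$, partially ordered by inclusion. Its members are called \textit{vertices}, and its \textit{dimension} is $|Z|$. We write $Q_n$ for a Boolean lattice of dimension $n$.
A map $\phi$ from a poset $P$ to a poset $Q$ is an \textit{embedding} if $X\le_P Y$ is equivalent to $\phi(X)\le_Q\phi(Y)$ for all $X,Y\in P$. The image of an embedding is an \textit{(induced) copy} of $P$.
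When each vertex of $Q_N$ is colored blue or red, a family of vertices is called \textit{blue} or \textit{red} if all its members have that color.

Ramsey questions for posets go back to Ne\v{s}et\v{r}il and R\"odl \cite{NR} and to Kierstead and Trotter \cite{KT}. Axenovich and Walzer \cite{AW} took Boolean lattices as hosts and defined the \textit{poset Ramsey number}
\begin{multline*}
R(P,Q)=\min\{N:\ \text{each blue/red coloring of $Q_N$ has}\\
\text{a blue copy of $P$ or a red copy of $Q$}\}.
\end{multline*}
They proved that
\begin{equation}\label{eq:basic}
m+n\le R(Q_m,Q_n)\le mn+m+n .
\end{equation}

In the diagonal case, the lower bound was raised to $2n+1$ by Cox and Stolee \cite{CS} and Bohman and Peng \cite{BP}, to $2.02n$ by Winter \cite{W}, and to $2.7n-O(1)$ by Ivan and Wessels \cite{IW}. Recently, Gajdzica, Hodor, and Micek \cite{GHM} showed that $R(Q_n,Q_n)=\Omega\big((n/\log n)^{3/2}\big)$.

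The upper bound has moved much less. Walzer \cite{Walzer} obtained $R(Q_n,Q_n)\le n^2+1$. Lu and Thompson \cite{LT} obtained $R(Q_n,Q_n)\le n^2-n+2$, and also $R(Q_m,Q_n)\le\big(m-2+O(\frac1m)\big)n+m+3$ for $n\ge m\ge4$. For large $m$, the best bound so far is due to Axenovich and Winter \cite{AWi}: if $n\ge m\ge 2^{25}$, then
\begin{equation}\label{eq:AWi}
R(Q_m,Q_n)\le mn-\Big(1-\tfrac{2}{\sqrt{\log m}}\Big)n\log m .
\end{equation}
Here and below, $\log$ has base $2$, and $\ln$ is the natural logarithm.
As $m\to\infty$, each of these bounds has the same leading term $mn$ as (\ref{eq:basic}). Our main result improves this term.

\begin{theorem}\label{thm:main}
Let $n\ge m\ge 2$ be integers, and let
$$\gamma=\min\Big\{1-\frac{n}{3(m+n)},\ 0.8174\Big\}.$$
Then
$$R(Q_m,Q_n)\le \gamma\, mn+23n+7m\sqrt{n\log m}.$$
\end{theorem}

The last two terms together are at most $\big(\frac{23}{m}+7\sqrt{(\log m)/m}\big)mn$. This is $o(mn)$ as $m\to\infty$, and it is less than $0.007\,mn$ for $m\ge 2^{25}$. We therefore gain a constant factor in the entire range of (\ref{eq:AWi}).

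\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $n\ge m\ge 2^{25}$, then $R(Q_m,Q_n)\le 0.825\,mn$.
\item If $n$ is sufficiently large, then $R(Q_n,Q_n)\le 0.82\,n^2$.
\item If $m\to\infty$ and $m=o(n)$, then $R(Q_m,Q_n)\le\big(\frac23+o(1)\big)mn$.
\end{enumerate}
\end{corollary}

Lu and Thompson \cite{LT} conjectured that $R(Q_n,Q_n)=o(n^2)$. We do not prove this, and the order of magnitude of $R(Q_n,Q_n)$ remains unknown.

Section \ref{sec:prelim} contains the notation and the auxiliary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:remarks} discusses what is left open.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation and definitions}

We write $[N]=\{1,\dots,N\}$. Following \cite{AWi}, for disjoint $S,T\subseteq[N]$ we call
$$\cB(S;T)=\{S\cup Y:\ Y\subseteq T\}$$
a \textit{blob} with \textit{variable set} $T$. It is a copy of $Q_{|T|}$.

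Fix a blue/red coloring of $\QQ([N])$, and let $S,T,\bA\subseteq[N]$ be pairwise disjoint. We say that $\bA$ \textit{blocks} the pair $(S,T)$ if the blob $\cB(S\cup X;T)$ is blue for at least one $X\subseteq\bA$. Two properties are immediate from this definition.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If $\bA$ blocks $(S,T)$ and $T'\subseteq T$, then $\bA$ blocks $(S,T')$.
\item\label{B2} Let $F$ be disjoint from $S\cup T\cup\bA$, and let $S\subseteq S'\subseteq S\cup F$. If $\bA$ blocks $(S',T)$, then $\bA\cup F$ blocks $(S,T)$.
\end{enumerate}

A family $\cH\subseteq\QQ(\bD)$ \textit{shatters} a set $\bX\subseteq\bD$ if every subset of $\bX$ is of the form $W\cap\bX$ with $W\in\cH$.

\subsection{A Blob Lemma with free coordinates}

The upper bound in (\ref{eq:basic}) comes from the Blob Lemma of \cite{AW}, whose idea is already present in \cite{KT}; variants appear in \cite{LT,AWi}. There, each layer of the embedded lattice receives its own set of ground elements. In the version below, only the coordinates in $\bX'$ are counted when the layers are formed, and those in $\bX''$ cost nothing. The original embedding is the case $\bX''=\varnothing$.

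\begin{lemma}\label{lem:blob}
Fix a blue/red coloring of $\QQ([N])$. Let $\bX',\bX''\subseteq[N]$ be disjoint, and let $g=|\bX'|$. For $i\in\{0,\dots,g\}$, let $S_i$ and $T_i$ be disjoint subsets of $[N]\setminus(\bX'\cup\bX'')$, with $S_i\cup T_i\subseteq S_{i+1}$ whenever $i<g$. Suppose that for every $i$ and every $X'\subseteq\bX'$ there is a set $Y\subseteq T_i$ such that $\cB(S_i\cup Y\cup X';\bX'')$ is blue. Then there is a blue copy of $Q_{g+|\bX''|}$. The same holds with red in place of blue.
\end{lemma}

\begin{proof}
Let $\bX=\bX'\cup\bX''$. For $X'\subseteq\bX'$, let $Y(X')$ be a set provided by the hypothesis for $i=|X'|$. For $X\subseteq\bX$, put $X'=X\cap\bX'$ and
$$\phi(X)=S_{|X'|}\cup Y(X')\cup X .$$
This vertex lies in $\cB(S_{|X'|}\cup Y(X')\cup X';\bX'')$, so it is blue.
Since $\phi(X)\cap\bX=X$, the inclusion $\phi(X_1)\subseteq\phi(X_2)$ implies $X_1\subseteq X_2$.

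Conversely, let $X_1\subseteq X_2$. If $X_1'=X_2'$, then $\phi(X_1)$ and $\phi(X_2)$ agree outside $\bX$. Otherwise $|X_1'|<|X_2'|$, and hence $S_{|X_1'|}\cup Y(X_1')\subseteq S_{|X_2'|}$. In both cases $\phi(X_1)\subseteq\phi(X_2)$. Thus $\phi$ is an embedding of $\QQ(\bX)$.
\end{proof}

\subsection{Two probabilistic lemmas}

We use Pajor's strengthening of the Sauer--Shelah lemma.

\begin{lemma}[Pajor \cite{Pajor}]\label{lem:pajor}
Let $\bD$ be a finite set. Every family $\cH\subseteq\QQ(\bD)$ shatters at least $|\cH|$ subsets of $\bD$.
\end{lemma}

It implies that a random set on slightly less than half of the ground elements is shattered with probability almost as large as the density of the family.

\begin{lemma}\label{lem:shatter}
Let $g,s$ be positive integers, let $|\bD|=d=2g+s$, and let $\cH\subseteq\QQ(\bD)$. Then $\cH$ shatters a uniformly random $g$-element subset of $\bD$ with probability at least
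$$2^{-d}|\cH|-e^{-s^2/(2d)} .$$
\end{lemma}

\begin{proof}
Let $f_i$ be the proportion of $i$-element subsets of $\bD$ that are shattered by $\cH$. Subsets of shattered sets are shattered, so $f_i\le f_g$ for $i\ge g$. By Lemma \ref{lem:pajor},
$$|\cH|\le\sum_{i=0}^d\binom di f_i\le\sum_{i<g}\binom di+2^df_g .$$
As $g=\frac d2-\frac s2$, Hoeffding's inequality \cite{Hoeffding} gives $\sum_{i<g}\binom di\le 2^de^{-s^2/(2d)}$.
\end{proof}

We also need the standard fact that exchangeable random variables cannot be very negatively correlated.

\begin{lemma}\label{lem:exch}
Let $k\ge2$, and let $\xi_1,\dots,\xi_k$ be exchangeable random variables with values in $[0,m]$. Then
$$\E[\xi_1\xi_2]\ge(\E\,\xi_1)^2-\frac{m^2}{4(k-1)} .$$
\end{lemma}

\begin{proof}
We have $\operatorname{Var}(\xi_1)\le m^2/4$ and
\[0\le\operatorname{Var}(\xi_1+\dots+\xi_k)=k\operatorname{Var}(\xi_1)+k(k-1)\operatorname{Cov}(\xi_1,\xi_2).\qedhere\]
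\end{proof}

\section{Upper bound on $R(Q_m,Q_n)$}\label{sec:proof}

The proof of (\ref{eq:basic}) spends $m$ ground elements on each layer of a red $Q_n$. We try to spend only $b<m$ elements. When this fails, we obtain a blue blob of dimension $b$. Such blobs can take care of $b$ coordinates of a blue $Q_m$ at once, so that only $m-b+1$ layers remain to be embedded. For that we need blue blobs with one common variable set, for all $2^{m-b}$ values of the remaining coordinates, whereas the failure of the red embedding only yields a blob at a random position. Lemma \ref{lem:shatter} closes this gap. Both embeddings are built along a random maximal chain, in the spirit of Lubell's proof of Sperner's theorem \cite{Lubell}.

Throughout this section, let $n\ge m\ge2$ and
$$N=\min\{R(Q_m,Q_n)-1,\ mn\}.$$
Fix a coloring of $\QQ([N])$ with no blue copy of $Q_m$ and no red copy of $Q_n$. Let
$$s=\big\lceil 3\sqrt{m\ln m}\,\big\rceil,\qquad k=\lceil\sqrt n\,\rceil+1,\qquad M=N-n-km .$$
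Since $\ln m\le m/e$, we have $s\le 2m$.

For integers $0\le b\le m-1$ and $0\le t\le N-n-m-b$, choose pairwise disjoint sets $S,T,\bA\subseteq[N]$ of sizes
$$|S|=t,\qquad |T|=b,\qquad |\bA|=n+m$$
uniformly at random, and let $p_b(t)$ be the probability that $\bA$ blocks $(S,T)$. Let
$$\Sigma_b=\sum_{t=0}^{N-n-2m}p_b(t).$$
We bound $\Sigma_b$ from above using that there is no blue $Q_m$. Then we bound $\sum_b\Sigma_b$ from below using that there is no red $Q_n$.

In both steps, $(v_1,\dots,v_N)$ denotes a uniformly random ordering of $[N]$, and $V_t=\{v_1,\dots,v_t\}$.

\subsection{Many blocked pairs give a blue copy of $Q_m$}

\begin{lemma}\label{lem:blue}
Let $0\le b\le m-1$ and $g=m-b$. Then
$$\Sigma_b\le g(n+m+g+s)+\frac Nm+7m .$$
\end{lemma}

\begin{proof}
Put
$$\lambda=n+m+g+s,\qquad d=2g+s,\qquad t^*=N-m-\lambda .$$
Among the terms $p_b(t)$ of $\Sigma_b$, at most $d$ have $t<d$ and at most $g+s$ have $t>t^*$. Since $d+g+s=3g+2s\le7m$, it suffices to show that
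\begin{equation}\label{eq:bluegoal}
\sum_{t=d}^{t^*}p_b(t)\le g\lambda+\frac Nm .
\end{equation}
In particular, we may assume that $t^*\ge d$.

Let $\bX'=V_{N-b}\setminus V_{N-m}$ and $\bX''=[N]\setminus V_{N-b}$, so $|\bX'|=g$ and $|\bX''|=b$. Call $t\in\{0,\dots,t^*\}$ \textit{useful} if for every $X'\subseteq\bX'$ there is a set $Y\subseteq V_{t+\lambda}\setminus V_t$ such that $\cB(V_t\cup Y\cup X';\bX'')$ is blue.

Suppose that there are useful integers $t_0<\dots<t_g$ in one residue class modulo $\lambda$. Then Lemma \ref{lem:blob}, with $S_i=V_{t_i}$ and $T_i=V_{t_i+\lambda}\setminus V_{t_i}$, gives a blue copy of $Q_m$. Hence, for every ordering,
\begin{equation}\label{eq:useful}
\text{at most $g\lambda$ integers are useful.}
\end{equation}

Now fix $t\in\{0,\dots,t^*\}$. Split $V_{t+\lambda}\setminus V_t$ into
$$\bY=V_{t+g+s}\setminus V_t\qquad\text{and}\qquad\bA=V_{t+\lambda}\setminus V_{t+g+s}.$$
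Note that $|\bA|=n+m$. Let $\bD=\bX'\cup\bY$, so $|\bD|=d$, and consider the family
$$\cH=\big\{W\subseteq\bD:\ \bA\text{ blocks }(V_t\cup W,\bX'')\big\}.$$

If $\cH$ shatters $\bX'$, then $t$ is useful. Indeed, given $X'\subseteq\bX'$, take $W\in\cH$ with $W\cap\bX'=X'$, and then take $X\subseteq\bA$ such that $\cB(V_t\cup W\cup X;\bX'')$ is blue. The set $Y=(W\cap\bY)\cup X$ is as required.

The family $\cH$ is determined by the four sets $V_t$, $\bD$, $\bA$, and $\bX''$. Conditioned on these sets, $\bX'$ is a uniformly random $g$-element subset of $\bD$. Moreover, $d\le4m$ and $s^2\ge 9m\ln m$, so $e^{-s^2/(2d)}\le 1/m$. By Lemma \ref{lem:shatter},
$$\PP(t\text{ is useful})\ge 2^{-d}\,\E|\cH|-\frac1m .$$
If $W$ is a uniformly random $j$-element subset of $\bD$, then $(V_t\cup W,\bX'',\bA)$ is a uniformly random triple of pairwise disjoint sets of sizes $t+j$, $b$, and $n+m$. Therefore
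$$\PP(t\text{ is useful})\ge\sum_{j=0}^d2^{-d}\binom dj\,p_b(t+j)-\frac1m .$$
Sum this inequality over $t=0,\dots,t^*$. On the right-hand side, each $p_b(u)$ with $d\le u\le t^*$ receives total coefficient $1$, and all other coefficients are non-negative. By (\ref{eq:useful}), the left-hand side is at most $g\lambda$. Since $t^*+1\le N$, we obtain (\ref{eq:bluegoal}).
\end{proof}

\subsection{Few blocked pairs give a red copy of $Q_n$}

\begin{lemma}\label{lem:red}
If $M\ge1$, then
$$M^2\le n\sum_{b=0}^{m-1}(\Sigma_b+m)+\frac{m^2n^2}{4(k-1)} .$$
\end{lemma}

\begin{proof}
In this proof, let $\bA=[N]\setminus V_{N-n}$, so $|\bA|=n$.
Let $0\le z<M$, and let $U=(u_1,\dots,u_m)$ be a sequence of distinct elements of $[N]\setminus(V_z\cup\bA)$. Define $\ell(z,U)$ to be the least $b\ge0$ such that $\bA$ does not block $(V_z,\{u_1,\dots,u_b\})$.
There is no blue blob of dimension $m$, so $\ell(z,U)$ exists and is at most $m$. The blob $\cB(V_z;\bA)$ is not red, so $\ell(z,U)\ge1$. By \ref{B1}, for $0\le b\le m-1$,
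\begin{equation}\label{eq:ell}
\ell(z,U)>b\quad\Longleftrightarrow\quad\bA\text{ blocks }(V_z,\{u_1,\dots,u_b\}).
\end{equation}
We use two choices of $U$, namely the $m$ elements following $V_z$ and the $m$ elements preceding $\bA$:
$$\ell_z=\ell\big(z,(v_{z+1},\dots,v_{z+m})\big),\qquad
\ell_z^*=\ell\big(z,(v_{N-n-m+1},\dots,v_{N-n})\big).$$

\medskip\noindent\textbf{Step 1: A greedy red embedding.}
Let $z_0=0$, and let $z_{i+1}=z_i+\ell_{z_i}$ as long as $z_i<M$. Let $\Gamma$ be the set of those $z_i$ which are less than $M$.

For $z_i\in\Gamma$, put $S_i=V_{z_i}$ and $T_i=V_{z_{i+1}}\setminus V_{z_i}$. The pair $(S_i,T_i)$ is not blocked by $\bA$. This means that for every $X\subseteq\bA$ there is a set $Y\subseteq T_i$ such that $S_i\cup Y\cup X$ is red. If $|\Gamma|\ge n+1$, then Lemma \ref{lem:blob} with $\bX'=\bA$ and $\bX''=\varnothing$ gives a red copy of $Q_n$. So, for every ordering,
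\begin{equation}\label{eq:Gamma}
|\Gamma|\le n\qquad\text{and}\qquad\sum_{z\in\Gamma}\ell_z\ge M .
\end{equation}

\medskip\noindent\textbf{Step 2: A second moment.}
For $0\le z<M$, let $\cF_z$ be the $\sigma$-algebra generated by the set $\bA$ and the sequence $(v_1,\dots,v_z)$. Let $I_z$ be the indicator of the event $z\in\Gamma$, and let $L_z=\E[\ell_z\mid\cF_z]$. For $z'<z$ and $b\le z-z'$, the event $\ell_{z'}=b$ belongs to $\cF_z$. Hence $I_z$ is $\cF_z$-measurable. By (\ref{eq:Gamma}) and the Cauchy--Schwarz inequality,
$$M^2\le\Big(\E\sum_zI_z\ell_z\Big)^2=\Big(\E\sum_zI_zL_z\Big)^2\le n\,\E\sum_zI_zL_z^2 .$$

Since $N-n-z\ge km$, the positions $z+1,\dots,N-n$ contain $k$ pairwise disjoint intervals of $m$ positions, two of which are the intervals used for $\ell_z$ and $\ell^*_z$. Conditioned on $\cF_z$, the $k$ corresponding values of $\ell(z,\cdot)$ are exchangeable. Lemma \ref{lem:exch} gives
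$$L_z^2\le\E[\ell_z\ell_z^*\mid\cF_z]+\frac{m^2}{4(k-1)} .$$
Using the measurability of $I_z$ and $|\Gamma|\le n$ once more, we arrive at
\begin{equation}\label{eq:second}
M^2\le n\,\E\sum_{z\in\Gamma}\ell_z\ell_z^*+\frac{m^2n^2}{4(k-1)} .
\end{equation}

\medskip\noindent\textbf{Step 3: From the positions in $\Gamma$ to fixed positions.}
For $0\le b\le m-1$, let $J_b$ be the union of the integer intervals $\{z,\dots,z+\ell_z-1\}$ over all $z\in\Gamma$ with $\ell^*_z>b$. These intervals are pairwise disjoint, so
\begin{equation}\label{eq:J}
\sum_{z\in\Gamma}\ell_z\ell_z^*=\sum_{b=0}^{m-1}|J_b| .
\end{equation}
Fix $b$, and let $T=V_{N-n-m+b}\setminus V_{N-n-m}$. Suppose that $t\ge0$ and $t+m-1\in J_b$. Then there is a $z\in\Gamma$ with $\ell_z^*>b$ and $z\le t+m-1\le z+\ell_z-1$. As $\ell_z\le m$, we get
$$t\le z\le t+m-1\qquad\text{and}\qquad t<M\le N-n-2m .$$
In particular, $F=V_{t+m}\setminus V_t$ is disjoint from $V_t\cup T\cup\bA$, and $V_t\subseteq V_z\subseteq V_t\cup F$. By (\ref{eq:ell}), the set $\bA$ blocks $(V_z,T)$. By \ref{B2}, it follows that $\bA\cup F$ blocks $(V_t,T)$.

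This last event does not mention $z$. For fixed $t\le N-n-2m$, the triple $(V_t,T,\bA\cup F)$ is a uniformly random triple of pairwise disjoint sets of sizes $t$, $b$, and $n+m$. Thus $\PP(t+m-1\in J_b)\le p_b(t)$. At most $m-1$ elements of $J_b$ are smaller than $m-1$, so
$$\E|J_b|\le\Sigma_b+m .$$
Together with (\ref{eq:second}) and (\ref{eq:J}), this proves the lemma.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$c=\frac N{mn}\le1,\qquad\mu=\frac mn\le1,\qquad\varepsilon=\frac{20}m+6\sqrt{\frac{\log m}n}.$$
By (\ref{eq:basic}) and the choice of $N$, we have
\begin{equation}\label{eq:Rc}
R(Q_m,Q_n)\le N+m+n\le c\,mn+2n .
\end{equation}
We claim that every $x\in[0,1]$ satisfies
\begin{equation}\label{eq:master}
c^2-(1-x)c-\frac{1+\mu}2x^2-\frac\mu3x^3\le\varepsilon .
\end{equation}
If $M\le0$, this is clear, because then $c^2\le c\le\frac1m+\frac kn\le\varepsilon$. So let $M\ge1$.

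Put $h=\lfloor xm\rfloor$. We bound $\Sigma_{m-g}$ by Lemma \ref{lem:blue} for $1\le g\le h$. For $h<g\le m$, we use the trivial bound $\Sigma_{m-g}+m\le N$. This gives
$$\sum_{b=0}^{m-1}(\Sigma_b+m)\le(m-h)N+\sum_{g=1}^hg(n+m+g)+sm^2+N+8m^2 .$$
Here $(m-h)N\le(1-x)mN+N$. Comparing all terms but the last with an integral, we see that
$$\sum_{g=1}^hg(n+m+g)\le\frac{(n+m)(xm)^2}2+\frac{(xm)^3}3+3mn .$$
Since $N\le mn$ and $m^2\le mn$, we obtain
$$\frac1{m^2n}\sum_{b=0}^{m-1}(\Sigma_b+m)\le(1-x)c+\frac{1+\mu}2x^2+\frac\mu3x^3+\frac sn+\frac{13}m .$$
On the other hand,
$$\frac{M^2}{m^2n^2}=\Big(c-\frac1m-\frac kn\Big)^2\ge c^2-\frac2m-\frac{2k}n .$$
Thus, by Lemma \ref{lem:red}, the left-hand side of (\ref{eq:master}) is at most
$$\frac{15}m+\frac sn+\frac{2k}n+\frac1{4(k-1)}
\le\frac{15}m+\Big(3\sqrt{\frac{\log m}n}+\frac1m\Big)+\Big(\frac2{\sqrt n}+\frac4m\Big)+\frac1{4\sqrt n}\le\varepsilon .$$
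This proves (\ref{eq:master}). We apply it with two values of $x$.

First, let $u=\frac n{m+n}=\frac1{1+\mu}$, $x=\frac{2u}3$, and $c_0=1-\frac u3$. Let $q(c)$ be the left-hand side of (\ref{eq:master}), viewed as a polynomial in $c$. Then
$$q(c_0)=\frac u3-\frac{u^2}9-\frac{2u}9-\frac{8u^2(1-u)}{81}=\frac{u(1-u)}9\Big(1-\frac{8u}9\Big)\ge0,$$
and $q'(y)=2y-1+x\ge1$ for $y\ge c_0$. Hence $q(c)\le\varepsilon$ implies that
$$c\le1-\frac n{3(m+n)}+\varepsilon .$$

Second, let $x=0.35$. Since $\mu\le1$, inequality (\ref{eq:master}) gives
$$c^2-0.65\,c-0.1368\le\varepsilon .$$
The polynomial $y^2-0.65y-0.1368$ is positive at $y=0.8174$, and its derivative exceeds $0.98$ for $y\ge0.8174$. Hence $c\le0.8174+\varepsilon/0.98$.

Altogether,
$$c\le\gamma+\frac\varepsilon{0.98}\le\gamma+\frac{21}m+7\sqrt{\frac{\log m}n},$$
and the theorem follows from (\ref{eq:Rc}).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

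We showed that the leading constant in the Blob Lemma bound (\ref{eq:basic}) is not optimal. Together with \cite{GHM}, the diagonal problem now stands at
$$\Omega\big((n/\log n)^{3/2}\big)\le R(Q_n,Q_n)\le(0.8174+o(1))\,n^2 .$$
Every induced copy is also a weak copy, that is, the image of an order-preserving injection. So the same upper bound holds for the weak poset Ramsey number of $Q_n$ versus $Q_n$, for which $0.96n^2$ was proved in \cite{AWi}.

Our bound does not settle the following conjecture, nor the problem from \cite{GHM} of determining the exponent of $R(Q_n,Q_n)$.

\begin{conjecture}[Lu and Thompson \cite{LT}]
$R(Q_n,Q_n)=o(n^2)$.
\end{conjecture}

The constants in Theorem \ref{thm:main} can probably be lowered somewhat. However, we do not expect the two embeddings used here to reach a constant below $\frac12$. If typical pairs $(S,T)$ are blocked exactly when $|T|\le m/2$, then the red embedding uses about $n$ sets of $m/2$ ground elements, and the blue embedding uses about $m/2$ sets of at least $n$ ground elements.

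For fixed $m$ and $n\to\infty$, Theorem \ref{thm:main} gives $R(Q_m,Q_n)\le\big(\frac23m+23+o(1)\big)n$. Axenovich and Winter \cite{QnV} conjectured that the truth in this range is $n+o(n)$. This is known for $m=2$ by a result of Gr\'osz, Methuku, and Tompkins \cite{GMT}.

\end{document}
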